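\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{\z@}%
 {1.25ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\eps}{\varepsilon}

\title{Arc Spaces and the Rogers--Ramanujan Products of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Rogers--Ramanujan and Gordon products are Hilbert series of arc
spaces of fat points on a line. We obtain their analogues of type
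\(A_{r-1}\) and level \(s\), for all coprime \(r,s\geq2\), from arcs on
the curve \(X^s=Y^r\). Every nonconstant arc through the singular point
has a Cohen--Macaulay finite formal model. We determine its
multiplicity and nilpotency index, and show that its reversed Hilbert
numerator converges to the product as the order of the arc grows.
We then study the arc algebra of the fat point transverse to these
models. A hard Lefschetz symmetry shows that its Hilbert series is at
least the product, and reduces equality to one numerical identity for
each order. We do not prove that identity. We also show that the
multiplicities of the truncated arc algebras of an arbitrary fat point
are submultiplicative.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:introduction}

Let \(r,s\geq2\) be coprime integers, and put
\[
 N=r+s,\qquad \sigma=(r-1)(s-1),\qquad \Cat=\frac1N\binom Nr .
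\]
The vacuum Rogers--Ramanujan product of type \(A_{r-1}\) and level
\(s\) is
\begin{equation}\label{eq:chi}
 \chi(q)=\frac{(q^N;q^N)_\infty^{r-1}}{(q;q)_\infty^{r-1}}
 \prod_{1\leq i<j\leq r}(q^{j-i};q^N)_\infty(q^{N-j+i};q^N)_\infty .
\end{equation}
It is the character of the minimal model \(\mathcal W_r(r,N)\); see
\cite{FW}. For \((r,s)=(2,3)\) it counts partitions into parts
congruent to \(\pm2\) modulo \(5\).

Guo, Shen, Liu, and Zhi \cite{GSLZ} solved a problem of Iima and
Yoshino \cite{IY} by exhibiting one ideal that carries both sides of
the first Rogers--Ramanujan identity. Its initial ideal is the one
found by Bruschek, Mourtada, and Schepers \cite{BMS} for arcs on the
double point. The results of \cite{BMS} cover \eqref{eq:chi} for
\(r=2\), and there is a natural candidate in higher rank. Define
\(\varphi_j\in\CC[w_2,\ldots,w_r]\), with \(\deg w_i=i\), by
\begin{equation}\label{eq:phi}
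 (y^r+w_2y^{r-2}+\cdots+w_r)^{s/r}=\sum_{j\geq0}\varphi_jy^{s-j},
\end{equation}
and let
\[
 R=\CC[w_2,\ldots,w_r]/(\varphi_j\mid j>s).
\]
The arc algebra \(J\) of \(R\) is generated by the coefficients of the
series \(w_i(z)=\sum_{k\geq0}w_{i,k}z^k\), subject to
\(\varphi_j(w(z))=0\) for \(j>s\). The generator \(w_{i,k}\) has
\emph{degree} \(i\), \emph{order} \(k\), and \emph{weight} \(i+k\).
Write \(J_{m,d}\) for the component of degree \(m\) and order \(d\),
and \(J_h\) for the component of weight \(h\).

\begin{problem}\label{prob:main}
Obtain \eqref{eq:chi} from an arc space for all \(r\) and \(s\).
In particular, decide whether \(\sum_h\dim(J_h)q^h=\chi(q)\).
\end{problem}

The second question is a commutative form of the classical freeness
problem for \(\mathcal W_r(r,N)\); compare \cite{ABBST,vEH}.

\paragraph{Our contributions.}
We answer the first part of Problem~\ref{prob:main} with arcs on the
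curve
\[
 C=\{X^s=Y^r\}\subset\mathbb A^2 .
\]
A nonconstant arc through the origin has the form \((\tau^r,\tau^s)\),
with \(\tau\in\CC[[z]]\) of some order \(n\geq1\). We call \(n\) the
order of the arc. Let \(Y_n\) be the scheme of pairs of monic
polynomials
\begin{equation}\label{eq:Yn}
 A=z^{nr}+\sum_{j=1}^{nr}a_jz^{nr-j},\qquad
 B=z^{ns}+\sum_{j=1}^{ns}b_jz^{ns-j},\qquad A^s=B^r,
\end{equation}
graded by \(\deg a_j=\deg b_j=j\). Let \(h_n(q)\) be the Hilbert series
of \(\OO(Y_n)/(a_1,\ldots,a_n)\).

\begin{theorem}\label{thm:main}
Let \(\gamma\) be an arc of order \(n\geq1\) on \(C\).
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The formal neighborhood of \(\gamma\) in the arc space of \(C\)
is the product of the completion of \(Y_n\) at the origin and
countably many formal disks.
\item The ring \(\OO(Y_n)\) is free of rank \(\Cat^n\) over
\(\CC[a_1,\ldots,a_n]\). Its nilradical \(\mathfrak n\) satisfies
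\(\mathfrak n^{n\sigma/2}\neq0\) and \(\mathfrak n^{n\sigma/2+1}=0\).
\item The polynomial \(h_n\) has degree \(D_n=n(n+1)\sigma/2\), and
\[
 q^{D_n}h_n(q^{-1})\equiv\chi(q)\pmod{q^{n+1}} .
\]
\end{enumerate}
\end{theorem}

For the second part we obtain one inequality and a criterion for the
other. In Section~\ref{sec:fusion} we define a bigraded algebra
\(R^{*n}\) of dimension \(\Cat^n\) by filtering \(R^{\otimes n}\).

\begin{theorem}\label{thm:fat}
For every \(n\geq1\) the following statements hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \(J_{m,d}\cong R^{*n}_{m,d}\) whenever \(d<n\).
\item For all \(m\) and \(d\),
\[
 \dim R^{*n}_{m,d}=\dim R^{*n}_{n\sigma-m,\;d+(n-1)(n\sigma/2-m)} .
\]
\item \(\dim J_h\geq[q^h]\chi(q)\) for every \(h\), and
\begin{equation}\label{eq:moment}
 \sum_{m,d}(nm-d)\dim R^{*n}_{m,d}\geq h_n'(1).
\end{equation}
If \eqref{eq:moment} is an equality, then
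\(\dim J_h=[q^h]\chi(q)\) for all \(h<n\).
\end{enumerate}
\end{theorem}

We have not proved equality in \eqref{eq:moment}, so the second part
of Problem~\ref{prob:main} is not settled here. The idea behind
Theorem~\ref{thm:fat}(i) also gives a result on arbitrary fat points.
For a commutative \(\CC\)-algebra \(E\), let \(E_n\) be the subalgebra
of its arc algebra generated by all coefficients of order less than
\(n\).

\begin{theorem}\label{thm:multiplicity}
If \(E\) is finite dimensional, then
\[
 \dim E_{n+n'}\leq\dim E_n\cdot\dim E_{n'}\qquad(n,n'\geq1).
\]
Consequently, \(\dim E_n\leq(\dim E)^n\), and
\(\lim_n(\dim E_n)^{1/n}\) exists.
\end{theorem}

\paragraph{Related work.}
Finite formal models of arcs exist by the theorem of Grinberg, Kazhdan,
and Drinfeld \cite{Dr,GK}. Bourqui and Sebag \cite{BS} studied them as
invariants of singularities. The ring \(R\) appears in the work of
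Fantechi, G\"ottsche, and van Straten \cite{FGvS}, and Gorsky \cite{Go}
related it to rational Cherednik algebras. The main external input to
Theorem~\ref{thm:main} is the work of Etingof, Gorsky, and Losev
\cite{EGL} on modules with minimal support. The Cohen--Macaulay
property and the character formula that we use are theirs. Limits of
torus knot invariants similar to Theorem~\ref{thm:main}(iii) were
computed by Morton \cite{Mo} and Kanade \cite{Ka}. Huang, Lau, and Ono
\cite{HLO} obtain Rogers--Ramanujan identities from the same curves
without using arcs.

The algebra \(R^{*n}\) is a fusion product in the sense of Feigin and
Loktev \cite{FL}. For \(r=2\), Theorem~\ref{thm:fat}(ii) is the usual
Weyl symmetry of an \(\mathfrak{sl}_2\) fusion product. In general it
resembles the symmetry of colored knot homology conjectured in
\cite{GGS}. The first inequality in Theorem~\ref{thm:fat}(iii) is the
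one expected from vertex algebras, which our proof does not use.
Classical freeness is known for the boundary Virasoro models \cite{vEH}
and for affine \(\mathfrak{sl}_2\) at boundary levels \cite{AD}.

Ait El Manssour and Pogudin \cite{AP} proved that \(\dim E_n=m^n\) for
\(E=\CC[x]/(x^m)\), and investigated other fat points experimentally.
For the quotient by the coefficients of order at least \(n\), in place
of the subalgebra \(E_n\), an exponential bound follows from the
spanning set of Gaberdiel and Neitzke \cite{GN}.

\paragraph{Organization.}
Section~\ref{sec:model} constructs the formal model and determines its
structure. Section~\ref{sec:product} derives the product.
Section~\ref{sec:fusion} treats fusion products and multiplicities, and
Section~\ref{sec:comparison} compares the two constructions.

\section{The formal model of an arc}\label{sec:model}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
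Let \((X,Y)\) be a deformation of \(\gamma\) over a local
\(\CC\)-algebra with nilpotent maximal ideal and residue field \(\CC\).
Weierstrass preparation gives unique factorizations \(X=uA\) and
\(Y=vB\), where \(u,v\) are units and \(A,B\) are monic polynomials
deforming \(z^{nr},z^{ns}\). By uniqueness, \(X^s=Y^r\) is equivalent to
the two equations
\[
 A^s=B^r,\qquad u^s=v^r .
\]
Choose integers \(\alpha,\beta\) with \(\alpha r+\beta s=1\). The second
equation holds precisely when \((u,v)=(g^r,g^s)\), with
\(g=u^\alpha v^\beta\). The unit \(g\) is an arbitrary deformation of
\(\tau/z^n\), and its coefficients give the formal disks.
\end{proof}

Put \(c=s/r\) and \(M=nr\). Expanding at infinity, we see that
\(A^s=B^r\) is equivalent to \(A^c=B\). Hence
\begin{equation}\label{eq:ideal}
 \OO(Y_n)=\CC[a_1,\ldots,a_M]\big/\bigl(\Res z^{j-1}A^c\mid j\geq1\bigr),
\end{equation}
where \(\Res\) is the coefficient of \(z^{-1}\). Write
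\(A=\prod_{i=1}^M(z-x_i)\), and set
\[
 f_i=\Res\frac{A^c}{z-x_i},\qquad
 L=\CC[x_1,\ldots,x_M]/(f_1,\ldots,f_M).
\]
For a partition \(\nu\), let \(\kappa(\nu)\) be the sum of its contents
and \(s_\nu\) its Schur function.

\begin{proposition}[Etingof--Gorsky--Losev \cite{EGL}]\label{prop:EGL}
The ring \(L\) is the simple module with trivial lowest weight over the
rational Cherednik algebra of \(\mathfrak S_M\) with parameter \(c\).
It has minimal support and is Cohen--Macaulay. If
\[
 s_{(n)}(x_1^r,x_2^r,\ldots)=\sum_\nu e_\nu s_\nu(x_1,x_2,\ldots),
\]
then the class of \(L\) is the combination of standard modules with
coefficients \(e_\nu\). In particular, the Hilbert series of
\(L^{\mathfrak S_M}\) is
\begin{equation}\label{eq:EGL}
 H_n(q)=\sum_\nu e_\nu\,q^{c(\kappa((M))-\kappa(\nu))}
 s_\nu(1,q,q^2,\ldots).
\end{equation}
\end{proposition}

The next identification is known; see \cite{EGL,Go}. We include the
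short argument.

\begin{lemma}\label{lem:invariants}
We have \(L^{\mathfrak S_M}=\OO(Y_n)\).
\end{lemma}

\begin{proof}
The polynomials symmetric in all variables other than \(x_i\) are
generated by the powers of \(x_i\) over the symmetric polynomials.
Averaging therefore shows that the invariant part of
\((f_1,\ldots,f_M)\) is generated by the sums \(\sum_ix_i^jf_i\),
\(j\geq0\). Now
\[
 \sum_i\frac{x_i^j}{z-x_i}
 =z^j\frac{A'}A-\sum_{l=0}^{j-1}\Bigl(\sum_ix_i^l\Bigr)z^{j-1-l}.
\]
Multiply by \(A^c\), take residues, and integrate the first term by
parts. For \(j=0\) the result is zero. For \(j\geq1\) it is
\(-(j/c+M)\Res z^{j-1}A^c\) plus a combination of the preceding
generators in \eqref{eq:ideal}. The two ideals therefore coincide.
\end{proof}

For \(n=1\), translation of \(z\) gives
\(Y_1=\mathbb A^1\times\operatorname{Spec}R\). In particular, \(R\) is
finite dimensional, since over a field \(A^s=B^r\) forces \(A\) to be an
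\(r\)th power. Differentiating \eqref{eq:phi} gives
\[
 j\varphi_j=\sum_{i=2}^r\bigl((c+1)i-j\bigr)w_i\varphi_{j-i}.
\]
For \(j=N\) the term \(i=r\) vanishes. Thus the ideal of \(R\) is
generated by \(\varphi_{s+1},\ldots,\varphi_{N-1}\). It follows that
\(R\) is a complete intersection of dimension \(\Cat\) over \(\CC\),
with top degree \(\sigma\).

We also use the \(\mathfrak{sl}_2\) inside the Cherednik algebra
\cite{BEG}. On the symmetric polynomials in \(x_1,\ldots,x_r\) with
\(\sum x_i=0\), the Dunkl Laplacian is a differential operator
\begin{equation}\label{eq:laplacian}
 \Delta=\sum_{i,j}g^{ij}(w)\partial_i\partial_j+\sum_ig^i(w)\partial_i,
 \qquad \partial_i=\partial/\partial w_i,
\end{equation}
of degree \(-2\) with polynomial coefficients. It descends to \(R\).
After rescaling \(\Delta\), the operators \(w_2\) and \(\Delta\)
generate \(\mathfrak{sl}_2\), and \([w_2,\Delta]\) acts in degree \(m\)
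as \(m-\sigma/2\). In particular, \(w_2^{\sigma/2}\neq0\).

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The closed points of \(Y_n\) are the pairs \((p^r,p^s)\), with \(p\)
monic of degree \(n\). The coefficients of \(p\) and
\(a_1,\ldots,a_n\) are related by a triangular polynomial change of
variables. Hence \(\CC[a_1,\ldots,a_n]\) maps isomorphically onto
\(\OO(Y_n)/\mathfrak n\), and the graded ring \(\OO(Y_n)\) is finite
over it. By Lemma~\ref{lem:invariants}, \(\OO(Y_n)\) is a direct summand
of \(L\) over this subring. It is therefore Cohen--Macaulay, and so it
is free.

Near a point where \(p\) has distinct roots, Hensel's lemma factors
\(A\) and \(B\) according to these roots, and the equation
\(A^s=B^r\) holds factor by factor. The completed local ring is
therefore \(R^{\otimes n}[[t_1,\ldots,t_n]]\), which gives the rank.
By freeness, \(\OO(Y_n)\) embeds in this ring, and \(\mathfrak n\)
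generates its nilradical. The generators of \(R^{\otimes n}\) have
degree at least two and its top degree is \(n\sigma\). Thus
\(\mathfrak n^{n\sigma/2+1}=0\). On the other hand,
\((w_2^{\sigma/2})^{\otimes n}\neq0\), so
\(\mathfrak n^{n\sigma/2}\neq0\).
\end{proof}

\section{The Rogers--Ramanujan products}\label{sec:product}

Put \((q)_k=(q;q)_k\) and \(\delta=(r-1,\ldots,1,0)\). Let
\(\mathcal Q\) be the set of vectors in \(\ZZ^r\) with sum zero.
Macdonald's identity of type \(A_{r-1}\) \cite{Ma1} states that
\begin{multline}\label{eq:macdonald}
 \sum_{\beta\in\mathcal Q}\sum_{\pi\in\mathfrak S_r}
 \operatorname{sgn}(\pi)\prod_{j=1}^r
 x_j^{\delta_{\pi(j)}+r\beta_j}\,t^{\delta_{\pi(j)}\beta_j+r\beta_j^2/2}\\
 =(t;t)_\infty^{r-1}\prod_{i<j}(x_i-x_j)
 \prod_{i\neq j}(tx_i/x_j;t)_\infty .
\end{multline}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By part (ii), \(H_n(q)=h_n(q)/(q)_n\). We expand \eqref{eq:EGL} at
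\(q=\infty\).

The partitions with \(e_\nu\neq0\) have at most \(r\) parts. Multiplying
by the Vandermonde determinant in \(r\) variables shows that
\(\nu+\delta\) runs through the decreasing rearrangements of the vectors
\(\delta+r\alpha\), where \(\alpha\in\ZZ_{\geq0}^r\) has sum \(n\). The
coefficient \(e_\nu\) is the sign of the rearrangement; see
\cite[Chapter~I]{Ma2}. After a fixed cyclic permutation of coordinates,
these vectors are those of the form \((n^r)+\delta+r\beta\),
\(\beta\in\mathcal Q\), that have nonnegative entries.

For \(\beta\in\mathcal Q\), let \(\lambda=\delta+\eta\) be the
decreasing rearrangement of \(\delta+r\beta\), and let
\(\epsilon_\beta\) be its sign. Then \(\eta\) is weakly decreasing with
sum zero. It contributes the partition \(\nu=(n^r)+\eta\) precisely when
\(\eta_r\geq-n\). Put
\[
 K=\tfrac12\sum_i\eta_i^2-\sum_ii\eta_i
  =\kappa(\nu)-\kappa((n^r)),\qquad
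 E=cK+\tfrac12\sum_i\eta_i^2 .
\]
Since \(\sum i\eta_i\leq0\), we have \(K\geq0\) and
\begin{equation}\label{eq:Ebound}
 E\geq\tfrac12\sum_i|\eta_i|\geq-\eta_r .
\end{equation}
The hook formula \cite[Chapter~I]{Ma2} gives, as rational functions,
\[
 s_\nu(1,q^{-1},q^{-2},\ldots)
 =(-q)^{M}q^{\sum_i\binom{\nu_i}2}\,
 \frac{\prod_{i<j}(1-q^{\lambda_i-\lambda_j})}{\prod_i(q)_{n+\lambda_i}} .
\]
Consequently, \(H_n(q^{-1})=\pm q^{\rho}F_n(q)\), where
\[
 F_n(q)=\sum_{\beta:\ \eta_r\geq-n}\epsilon_\beta\,q^E\,
 \frac{\prod_{i<j}(1-q^{\lambda_i-\lambda_j})}{\prod_i(q)_{n+\lambda_i}}
 =1+O(q)
\]
and
\[
 \rho=M+r\binom n2-c\bigl(\kappa((M))-\kappa((n^r))\bigr)
 =\binom{n+1}2\bigl(r-s(r-1)\bigr).
\]
Comparison with \(H_n=h_n/(q)_n\) shows that
\(\deg h_n=\binom{n+1}2-\rho=D_n\) and
\begin{equation}\label{eq:reversed}
 q^{D_n}h_n(q^{-1})=(q)_nF_n(q).
\end{equation}

Replacing each \((q)_{n+\lambda_i}\) by \((q)_\infty\) changes a summand
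of \(F_n\) by \(O(q^{E+n+\eta_r+1})\). By \eqref{eq:Ebound} this is
\(O(q^{n+1})\). The same estimate shows that each term with
\(\eta_r<-n\) would be \(O(q^{n+1})\). Therefore
\[
 (q)_\infty^rF_n(q)\equiv
 \Theta(q):=\sum_{\beta\in\mathcal Q}\epsilon_\beta\,q^E
 \prod_{i<j}(1-q^{\lambda_i-\lambda_j})\pmod{q^{n+1}} .
\]
Now \(E=(N/r)K+\sum i\eta_i\) and
\((N/r)K=N\sum_i(\delta_i\beta_i+r\beta_i^2/2)\). Up to a fixed power of
\(q\), the series \(\Theta\) is thus
\[
 \sum_{\beta\in\mathcal Q}q^{N\sum_i(\delta_i\beta_i+r\beta_i^2/2)}
 \prod_{i<j}\bigl(q^{\delta_j+r\beta_j}-q^{\delta_i+r\beta_i}\bigr).
\]
Expand the Vandermonde product and permute the coordinates of \(\beta\)
in each term. Up to sign, the result is the left-hand side of
\eqref{eq:macdonald} with \(x_j=q^{\delta_j}\) and \(t=q^N\). Since
\(\Theta\) has constant term \(1\), we obtain
\(\Theta=(q)_\infty^{r-1}\chi\). Equation \eqref{eq:reversed} completes
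the proof.
\end{proof}

For example, let \((r,s)=(2,3)\) and \(n=2\). Then
\(s_{(2)}(x^2)=s_{(4)}-s_{(3,1)}+s_{(2,2)}\), and \eqref{eq:EGL} gives
\(h_2=1+q^3+q^4+q^6\). The reversed polynomial \(1+q^2+q^3+q^6\)
approximates
\[
 \chi(q)=\prod_{j\equiv\pm2\ (5)}\frac1{1-q^j}=1+q^2+q^3+q^4+\cdots .
\]

\section{Fusion products and multiplicities}\label{sec:fusion}

Both results of this section come from evaluating an arc at nearby
points and letting the points collide.

\begin{proof}[Proof of Theorem~\ref{thm:multiplicity}]
Let \(\mathcal D\) be the arc algebra of \(E\) and \(\partial\) its
derivation. For \(a\in E\), write
\(a(z)=\sum a_kz^k=e^{z\partial}a\). The map
\(T=e^{\eps\partial}:\mathcal D\to\mathcal D[[\eps]]\) is a ring
homomorphism. Let \(V\subseteq\mathcal D((\eps))\) be the
\(\CC((\eps))\)-span of the products \(uT(v)\), with \(u\in E_n\) and
\(v\in E_{n'}\). This is an algebra of dimension at most
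\(\dim E_n\cdot\dim E_{n'}\).

The reduction of \(V\cap\mathcal D[[\eps]]\) modulo \(\eps\) is a
subalgebra \(W\) of \(\mathcal D\). Lifts of linearly independent
elements of \(W\) are independent over \(\CC((\eps))\): a relation can
be scaled so that its coefficients lie in \(\CC[[\eps]]\) and do not all
vanish at \(\eps=0\). Hence \(\dim W\leq\dim V\).

Divide \(a(z)\) by \(z^n(z-\eps)^{n'}\). The coefficient of \(z^k\) in
the remainder, for \(k<n+n'\), belongs to \(\mathcal D[[\eps]]\) and
reduces to \(a_k\). By Hermite interpolation it is also a
\(\CC(\eps)\)-linear combination of the elements \(a_j\), \(j<n\), and
\(a^{(j)}(\eps)/j!=T(a_j)\), \(j<n'\). Thus \(a_k\in W\), and
\(E_{n+n'}\subseteq W\). The remaining assertions follow from \(E_1=E\)
and Fekete's lemma.
\end{proof}

We return to \(R\). Fix a primitive \(n\)th root of unity \(\zeta\), and
index the factors of \(R^{\otimes n}\) by \(a\in\ZZ/n\). The elements
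\[
 \omega_{i,k}=\frac1n\sum_a\zeta^{-ak}w_i^{(a)}
 \qquad(2\leq i\leq r,\ 0\leq k<n)
\]
generate \(R^{\otimes n}\). With
\(\omega_i(z)=\sum_k\omega_{i,k}z^k\) we have
\(\omega_i(\zeta^a)=w_i^{(a)}\), so the defining relations are
\begin{equation}\label{eq:cyclic}
 \varphi_j(\omega(z))\equiv0\pmod{z^n-1}\qquad(j>s).
\end{equation}
Give \(\omega_{i,k}\) degree \(i\) and order \(k\). Let \(F^d\) be the
span of the monomials of order at least \(d\), and define
\[
 R^{*n}=\bigoplus_dF^d/F^{d+1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:fat}(i)]
The parts of lowest order in \eqref{eq:cyclic} show that the
coefficients of \(1,z,\ldots,z^{n-1}\) in \(\varphi_j(\omega(z))\)
vanish in \(R^{*n}\). For \(d<n\), the assignment
\(w_{i,k}\mapsto\omega_{i,k}\) therefore gives a surjection
\(J_{m,d}\to R^{*n}_{m,d}\).

Conversely, \(w_i^{(a)}\mapsto w_i(\zeta^a\eps)\) defines a homomorphism
\(R^{\otimes n}\to J[[\eps]]\). It sends \(\omega_{i,k}\) to
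\(\eps^kw_{i,k}+O(\eps^{k+n})\), and hence sends \(F^d\) into
\(\eps^dJ[[\eps]]\). The induced homomorphism \(R^{*n}\to J\) takes
\(\omega_{i,k}\) to \(w_{i,k}\), and supplies the inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}(ii)]
On \(R^{\otimes n}\), consider
\[
 e=\sum_a\zeta^aw_2^{(a)}=n\,\omega_{2,n-1},\qquad
 f=\sum_a\zeta^{-a}\Delta^{(a)} .
\]
These generate \(\mathfrak{sl}_2\), and \([e,f]\) acts in degree \(m\)
as \(m-n\sigma/2\). Clearly, \(eF^d\subseteq F^{d+n-1}\). We claim that
\(fF^d\subseteq F^{d-n+1}\).

For a polynomial \(g(w)\), put
\(g_{[t]}=n^{-1}\sum_a\zeta^{-at}g(w^{(a)})\). This is a combination of
monomials in the \(\omega_{i,k}\) whose orders are nonnegative and
congruent to \(t\) modulo \(n\). If \(t<2n\), all these orders are at
least \(t-n\). On the polynomial ring in the \(\omega_{i,k}\), we have
\(\partial_i^{(a)}=n^{-1}\sum_k\zeta^{-ak}\partial_{i,k}\), where
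\(\partial_{i,k}=\partial/\partial\omega_{i,k}\). Thus
\eqref{eq:laplacian} gives
\[
 f=\frac1n\sum_{i,j,k,l}g^{ij}_{[k+l+1]}\,\partial_{i,k}\partial_{j,l}
 +\sum_{i,k}g^i_{[k+1]}\,\partial_{i,k}.
\]
Since \(k+l+1<2n\) and \(k+1<2n\), every term lowers the order by at
most \(n-1\). This proves the claim.

Hence \(e\) and \(f\) induce an action of \(\mathfrak{sl}_2\) on
\(R^{*n}\), with bidegrees \(\pm(2,n-1)\). For \(m\leq n\sigma/2\), the
operator \(e^{n\sigma/2-m}\) is an isomorphism from degree \(m\) to
degree \(n\sigma-m\). The asserted symmetry follows.
\end{proof}

\section{Comparison with the formal model}\label{sec:comparison}

Every monic polynomial \(A\) of degree \(nr\) has a unique expression
\[
 A=p^r+u_2(z)p^{r-2}+\cdots+u_r(z),\qquad
 u_i(z)=\sum_{k<n}u_{i,k}z^k,
\]
with \(p\) monic of degree \(n\). The coefficients of \(p\) generate
\(\CC[a_1,\ldots,a_n]\), and \(u_{i,k}\) has degree \(ni-k\) in the
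grading of \(Y_n\). Let \(U\) be the fiber of \(\OO(Y_n)\) at
\(p=z^n-1\). It is a local algebra of dimension \(\Cat^n\), generated by
the \(u_{i,k}\). The grading of \(Y_n\) induces a \(\ZZ/n\)-grading on
\(U\).

We use two filtrations of \(U\). For the decreasing filtration, give
\(u_{i,k}\) degree \(i\), and take the span of the monomials of degree
at least \(m\). Denote the associated graded algebra by \(\gr U\). For
the increasing filtration, give \(u_{i,k}\) degree \(ni-k\), and let
\(G_tU\) be the span of the monomials of degree at most \(t\). The
restriction of \(\OO(Y_n)\) to the line \(p=z^n-\eps\) is a graded free
\(\CC[\eps]\)-module, so
\begin{equation}\label{eq:G}
 \sum_t\dim(G_tU/G_{t-1}U)\,q^t=h_n(q).
\end{equation}

\begin{lemma}\label{lem:cone}
The assignment \(\omega_{i,k}\mapsto u_{i,k}\) defines an isomorphism
\(R^{\otimes n}\cong\gr U\).
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, we have \(A^c=\sum_j\varphi_j(u(z))p^{s-j}\). A
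Laurent series in \(z^{-1}\) has a unique expansion \(\sum_lc_l(z)p^l\)
with \(\deg c_l<n\), and it is a polynomial precisely when \(c_l=0\) for
all \(l<0\). For \(A^c\) and \(j>s\), the coefficient \(c_{s-j}\) is the
remainder of \(\varphi_j(u(z))\) modulo \(p\), plus terms coming from
\(\varphi_{j+1},\varphi_{j+2},\ldots\). The latter have degree greater
than \(j\) for the decreasing filtration. Thus \eqref{eq:cyclic} holds
in \(\gr U\), and the map is well defined and surjective. Both algebras
have dimension \(\Cat^n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}(iii)]
Let \(G'_t\subseteq R^{\otimes n}\) be the span of the monomials whose
degree \(m\) and order \(d\) satisfy \(nm-d\leq t\). In degree \(m\), it
coincides with \(F^{nm-t}\). Hence
\[
 g_t:=\dim G'_t/G'_{t-1}=\sum_{nm-d=t}\dim R^{*n}_{m,d}.
\]
By Lemma~\ref{lem:cone}, a nonzero element of \(G'_t\) of degree \(m\)
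is the initial form of the same combination of monomials in \(U\). This
combination lies in \(G_tU\). Therefore
\begin{equation}\label{eq:dominance}
 \dim G'_t\leq\dim G_tU,
\end{equation}
and the same inequality holds in each component of the
\(\ZZ/n\)-grading. The total dimensions agree in each component.
Summation by parts, together with \eqref{eq:G}, proves
\eqref{eq:moment}. It also shows that equality in \eqref{eq:moment}
forces \(\sum_tg_tq^t=h_n(q)\).

The symmetry in part (ii) sends \((m,d)\) to a pair \((m',d')\) with
\[
 nm'-d'=D_n-(m+d).
\]
Thus \(g_t=0\) for \(t>D_n\), and part (i) gives
\begin{equation}\label{eq:top}
 g_{D_n-h}=\dim J_h\qquad(0\leq h<n).
\end{equation}
Fix \(h<n\), and apply \eqref{eq:dominance} with \(t=D_n-h-1\) in the
component of \(D_n-h\) modulo \(n\). On both sides, only the degree
\(D_n-h\) contributes to the codimension. Hence
\[
 \dim J_h=g_{D_n-h}\geq[q^{D_n-h}]h_n(q)=[q^h]\chi(q),
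\]
where the last equality is Theorem~\ref{thm:main}(iii). Since \(n\) is
arbitrary, this holds for every \(h\). If \eqref{eq:moment} is an
equality, then \(\sum_tg_tq^t=h_n(q)\), and the displayed inequality is
an equality for all \(h<n\).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The products \eqref{eq:chi} arise, in every rank and at every coprime
level, from arcs of growing order on \(X^s=Y^r\). The same formal models
give a lower bound for the Hilbert series of the arc algebra of \(R\).
The link is the symmetry of \(R^{*n}\), which carries the arc algebra in
low weight to the highest degrees, where the formal model exhibits the
product.

Three questions remain. Is \eqref{eq:moment} an equality for infinitely
many \(n\)? By Theorem~\ref{thm:fat}, this would settle
Problem~\ref{prob:main}. Can the formal models be given explicit
Gr\"obner bases, and hence partition bijections in the manner of
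\cite{GSLZ,IY}? Finally, for which fat points is the bound
\(\dim E_n\leq(\dim E)^n\) attained for every \(n\)?

\end{document}
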